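# Level Correlations Beyond the Ballistic σ-Model: The Problem of Repetitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the level correlations of a family of quantized chaotic maps without time-reversal symmetry, to the order at which they cease to be universal. The regulator is a random perturbation whose strength vanishes as a power of Planck's constant. All $k$-point functions are proved to be generated by an Euler product over periodic orbits. The two-point function, including its oscillating part, is obtained in closed form at every energy difference. It differs from the prediction of the ballistic σ-model and is not determined by the Perron–Frobenius operator. A scalar particle obeys the formula of Bogomolny and Keating. A particle with $\mu$ internal states obeys a new formula, which tends to the σ-model result as $\mu\to\infty$.

## I. Introduction

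The levels of a classically chaotic system are correlated like the eigenvalues of a random matrix [1], but the agreement is not exact. If $g$ is the ratio of the Heisenberg time to the classical relaxation time, the correlations contain terms of relative order $g^{-2}$ that depend on the dynamics.

A quantum map is an $N\times N$ unitary matrix, for which $g\sim N$. Let $\rho_2(\omega)$ be the density of pairs of distinct eigenphases at separation $\omega$. Since $4\pi^2\rho_2\approx N^2$ at large separation, the non-universal effects are the terms of order one in $4\pi^2\rho_2$. Two theories predict them.

1. The ballistic σ-model of Andreev, Simons, Agam and Altshuler [2], and of Muzykantskii and Khmelnitskii [3], uses only the Perron–Frobenius operator $P$. In the unitary class its prediction [2,4], written for a map, is
$$
4\pi^2\rho_2=N^2+2\sum_{t\ge1}t\,({\rm Tr}P^t-1)\cos\omega t+\frac{D(\omega)\cos N\omega-1}{2\sin^2(\omega/2)},\qquad
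D(\omega)=\left|\frac{\det{}'(1-P)}{\det{}'(1-e^{i\omega}P)}\right|^2. \tag{1}
$$
The prime omits the eigenvalue 1.

2. Bogomolny and Keating [5] quantized a truncated periodic orbit sum and averaged over the phases of the orbits. Their result differs from (1), in both the smooth and the oscillating term, by contributions of repeated orbits.

Ref. [2] left this discrepancy unexplained, and it became known as the problem of repetitions [6]. Gornyi and Mirlin [7] related it to the conditions under which Green functions separate into independent diffusons. Efetov and Kogan [8] attributed it to an approximation made in the σ-model. It was also recognized that the field theory needs more than an energy average [9].

The universal terms have since been derived at a physical level of rigor from both theories [10,11]. Recent rigorous work on chaotic systems and graphs treats the spectrum smoothed over many level spacings [12]. A small Gaussian perturbation is known to enforce the universal limit [13], but that limit does not see the terms in dispute. We know of no controlled derivation of the oscillating term that decides between the two predictions.

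Here we give one. The systems are quantized Markov maps on which the particle carries $\mu\ge1$ internal states. Let $p$ run over primitive periodic orbits, with periods $T_p$ and classical weights $\lambda_p$. We prove that, as the regulator is removed,
$$
4\pi^2\rho_2=N^2+2\sum_{t\ge1}[K_\mu(t)-t]\cos\omega t+\frac{{\rm Re}\,[e^{iN\omega}D(\omega){\cal A}_\mu(\omega)]-1}{2\sin^2(\omega/2)}+o(1), \tag{2}
$$
where
$$
K_\mu(t)=\sum_{rT_p=t}T_p^2\min(r,\mu)\,\lambda_p^r,\qquad
{\cal A}_\mu(\omega)=\prod_p\left[1+\frac{4\lambda_p^{\mu+1}}{(1-\lambda_p)^2}\,e^{-i\mu\omega T_p}\sin^2\frac{\omega T_p}{2}\right]. \tag{3}
$$
The case $\mu=1$ is the Bogomolny–Keating formula, and the limit $\mu\to\infty$ is Eq. (1). The operator $P$ is the same for all $\mu$. Equation (2) holds from $\omega=0$ to $\omega=\pi$, and it is the case $k=2$ of a theorem on all $k$-point functions.

Section II defines the model and states the theorem, and Section III proves it. Section IV applies it to random matrix universality and to the two-point function. Section V treats smooth maps, and Section VI discusses the results. Two technical estimates are proved in the appendices.

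## II. The Model and Its Generating Function

### A. Quantized Markov maps

Fix a directed graph $\Gamma$ with $v$ vertices, allowing loops and multiple edges. Each vertex has $d\ge2$ incoming and $d$ outgoing edges, and some power of the adjacency matrix $\mathsf A$ is strictly positive. The classical dynamics is the shift on infinite paths in $\Gamma$. For $v=1$ it is the Bernoulli map $x\mapsto d\,x \bmod 1$.

We use the quantum graph construction of Ref. [14]. Paths of $\ell$ edges are called *nodes* and paths of $\ell+1$ edges are called *bonds*. The bond $(e_0\dots e_\ell)$ leads from the node $(e_0\dots e_{\ell-1})$ to the node $(e_1\dots e_\ell)$. At every node we choose a $d\times d$ unitary scattering matrix with entries of modulus $d^{-1/2}$. Together these form a unitary matrix $S$ indexed by bonds.

Each bond $b$ carries $\mu$ internal states and an independent Haar matrix $W_b\in U(\mu)$. The quantum map is
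$$
B=\Big(\bigoplus_bW_b\Big)(S\otimes1_\mu),\qquad N=\mu vd^{\ell+1},
$$
and the semiclassical limit is $\ell\to\infty$. For $\mu=1$, the average over $W$ is the energy average for an individual graph with rationally independent bond lengths. Matrix weights on graphs have been used before to describe spin [15].

The Perron–Frobenius matrix is $P_{bb'}=|S_{bb'}|^2$. Closed walks on the bonds correspond one-to-one to closed walks in $\Gamma$. Hence
$$
{\rm Tr}B^t=\sum_{rT_p=t}T_pA_p^r\,{\rm Tr}W_p^r,\qquad 
{\rm Tr}P^t=\sum_{rT_p=t}T_p\lambda_p^r={\rm Tr}(\mathsf A/d)^t. \tag{4}
$$
Here $A_p$ and $W_p$ are the products of the entries of $S$ and of the matrices $W_b$ along $p$, and $\lambda_p=|A_p|^2=d^{-T_p}$. There are at most $vd^T/T$ primitive orbits of period $T$, and $|{\rm Tr}P^t-1|\le v\varrho^t$ for some $\varrho<1$.

As regulator we take an independent Brownian motion $V$ on $U(N)$, started at the identity and normalized by $\langle V\rangle=e^{-\gamma/2}$. It plays the part of weak white-noise impurities with scattering rate $\gamma$. We study the eigenphases of $U=VB$, whose correlation functions $\rho_k$ are defined by
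$$
\Big\langle\sum_{j_1,\dots,j_k\ {\rm distinct}}\phi(\theta_{j_1},\dots,\theta_{j_k})\Big\rangle=\int\phi\,\rho_k\,d^k\theta .
$$
Below, $C$ and $c$ are positive constants that may depend on $\Gamma$, $\mu$ and $k$ and may change from line to line. The symbol $O(N^{-\infty})$ means smaller than every power of $1/N$.

### B. Modes of the level density

The irreducible characters $\chi_\kappa$ of $U(N)$ are labelled by integers $\kappa_1\ge\dots\ge\kappa_N$. Write $\kappa=[\alpha;\alpha']$, where the partition $\alpha$ lists the positive entries and $\alpha'$ the moduli of the negative ones. Let $\rho_k^\kappa$ be the $k$-point function of the complex measure $\overline{\chi_\kappa}\,dU$, with $dU$ the Haar measure. Thus $\rho_k^0$ is that of the circular unitary ensemble (CUE).

Put $L_\kappa=\{\kappa_i+N-i\}$, and let $\Psi_L=\det(e^{il\theta_j})_{l\in L}$ be the Slater determinant of a set $L$. By Weyl's formulas, the measure has eigenphase density $\overline{\Psi_{L_\kappa}}\Psi_{L_0}/[N!(2\pi)^N]$. Laplace expansion and integration over $N-k$ angles give
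$$
\rho_k^\kappa=\frac1{(2\pi)^k}\sum_{\substack{L\subset L_\kappa\cap L_0\\|L|=N-k}}\pm\,\overline{\Psi_{L_\kappa\setminus L}}\;\Psi_{L_0\setminus L}, \tag{5}
$$
with the signs of the Laplace expansion.

The set $L_\kappa$ arises from the Fermi sea $L_0=\{0,\dots,N-1\}$ by moving ${\rm rk}\,\alpha$ particles above it and ${\rm rk}\,\alpha'$ below it. Here rk is the Frobenius rank, the length of the diagonal of the Young diagram. Hence (5) vanishes unless ${\rm rk}\,\alpha+{\rm rk}\,\alpha'\le k$.

We call $\kappa$ *admissible* if this inequality holds and $|\alpha|=|\alpha'|$. The common size is denoted by $m$. For $m\ge1$ there are at most $Cm^{2k}$ admissible labels. Each of them moves at least two particles, so that
$$
|\rho_k^\kappa|\le CN^{k-2}\qquad(\kappa\ne0). \tag{6}
$$

### C. The generating function and the main result

Introduce sources $a_t,a'_t$ of degree $t\ge1$, and let $s_\alpha[a]$ be the Schur function whose power sums are $a_t$. Define the formal series
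$$
Z^B[a,a']=\exp\sum_t\frac{a_t{\rm Tr}B^t+a'_t{\rm Tr}B^{-t}-a_ta'_t}{t}. \tag{7}
$$
Koike's formula [16] states that the coefficient of $s_\alpha[a]s_{\alpha'}[a']$ in $Z^B$ is $\chi_{[\alpha;\alpha']}(B)$, whenever $\alpha$ and $\alpha'$ have at most $N$ rows in total.

If the matrices $W_p$ in (4) were independent and Haar distributed, the average of (7) would be
$$
Z[a,a']=e^{-\sum_ta_ta'_t/t}\prod_pz_p,\qquad 
z_p=\int_{U(\mu)}\!dW\exp\sum_{r\ge1}\frac{\lambda_p^{r/2}}{r}\big(a_{rT_p}{\rm Tr}W^r+a'_{rT_p}{\rm Tr}W^{-r}\big). \tag{8}
$$
Let $Z_\kappa$ be the coefficient of $s_\alpha[a]s_{\alpha'}[a']$ in (8). It does not depend on $N$.

**Theorem.** *Fix $\Gamma$, $\mu$ and $k\ge2$. There is $c>0$ such that, for $N^{-c}\le\gamma\le1$,*
$$
\rho_k=\sum_{\kappa\ {\rm admissible}}e^{-\gamma m}Z_\kappa\,\rho_k^\kappa+E_1+E_2,\qquad 
\sup|E_1|\le CN^{k-9/4},\qquad\int|E_2|=O(N^{-\infty}). \tag{9}
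$$
*Moreover $|Z_\kappa|\le Ce^{-m/C}$ for admissible $\kappa$.*

By (6) and the last bound, the factor $e^{-\gamma m}$ can be dropped at a cost $O(\gamma N^{k-2})$. The limit therefore does not depend on how $\gamma$ tends to zero within the stated range. For $\gamma=N^{-c}$, the mean free time $1/\gamma$ is much longer than the Ehrenfest time $\ell\sim\ln N$.

## III. Regularization and Derivation of the Theorem

### A. Exact expansion

The heat kernel on $U(N)$ acts on characters by [17]
$$
\langle\chi_\kappa(VB)\rangle_V=e^{-\gamma\epsilon_\kappa}\chi_\kappa(B),\qquad\epsilon_\kappa=\frac1{2N}\sum_i\kappa_i(\kappa_i+N+1-2i).
$$
Fix $B$ and average the spectrum of $VB$ over $V$ and over rigid rotations of the circle. The rotation removes all terms with $|\alpha|\ne|\alpha'|$. This leaves the $k$-point function
$$
\rho_k^B=\sum_{\kappa\ {\rm admissible}}e^{-\gamma\epsilon_\kappa}\chi_\kappa(B)\,\rho_k^\kappa. \tag{10}
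$$
The law of $B$ is invariant under multiplication by a phase, so $\rho_k=\langle\rho_k^B\rangle_W$.

For admissible $\kappa$ we have
$$
\epsilon_\kappa\ge m/2,\qquad|\epsilon_\kappa-m|\le m^2/N. \tag{11}
$$
For the first inequality, note that $\sum_i\kappa_i=0$ implies
$$
\sum_i\kappa_i(N+1-2i)=\tfrac12\sum_{i,j}|\kappa_i-\kappa_j|\ge\tfrac N2\sum_i|\kappa_i|=Nm .
$$
For the second, $N(\epsilon_\kappa-m)$ is the sum of the contents (column minus row) of all boxes of $\alpha$ and $\alpha'$.

### B. Extraction of coefficients

For a series $F[a,a']$, let $F_m$ be its part of degree $m$ in each of $a$ and $a'$. Let $F_\kappa$ be its Schur coefficient, as above.

**Lemma 1.** *For admissible $\kappa\neq0$, $F_\kappa$ is the integral of $F_m$ against a complex measure that does not depend on $F$. The measure has total variation at most $Cm^{2k}$ and is supported on $|a_t|,|a'_t|\le2k$. In particular, if $F$ is holomorphic and $|F|\le\Omega$ for $|a_t|,|a'_t|\le2kR^t$, then*
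$$
|F_\kappa|\le Cm^{2k}\,\Omega\,R^{-2m}. \tag{12}
$$

*Proof.* Giambelli's formula [18] writes $s_\alpha$ as a determinant of size ${\rm rk}\,\alpha\le k$ in hook Schur functions. A hook with arm $i$ and leg $j$ satisfies $s_{(i|j)}=\sum_{n=0}^j(-1)^nh_{i+1+n}e_{j-n}$, in terms of complete and elementary symmetric functions. So $s_\alpha$ is a signed sum of at most $k!\,m^k$ products, each with at most $k$ factors $h$ and $k$ factors $e$.

Up to sign, each product is a Fourier coefficient of $\exp\sum_ta_tp_t/t$ on the torus $|u_n|=|x_n|=1$. Here $p_t$ are the power sums and $a_t=\sum_{n\le k}(u_n^t-x_n^t)$. By the Cauchy identity $\exp\sum_t a_tp_t/t=\sum_\beta s_\beta[a]s_\beta[p]$, the resulting measure integrates $s_\beta[a]$ to $\delta_{\alpha\beta}$. Take the product of the measures for $\alpha$ and $\alpha'$. Equation (12) follows from Cauchy's estimate in the two scaling variables. ∎

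Related uses of symmetric functions for ratios of determinants appear in Ref. [19].

### C. Convergence of the Euler product

Set $z_p^\infty=\exp\sum_ra_{rT_p}a'_{rT_p}\lambda_p^r/r$. By (4),
$$
Z=\exp\Big[\sum_t\frac{a_ta'_t}{t}({\rm Tr}P^t-1)\Big]\prod_p\frac{z_p}{z_p^\infty}. \tag{13}
$$
Choose $R>1$ with $R^4<d$ and $R^2\varrho<1$, and let $|a_t|,|a'_t|\le2kR^t$. Both $z_p$ and $z_p^\infty$ are power series in $\lambda_p$, with $j$-th term at most $(j+1)^C(R^2/d)^{jT_p}$. Their terms of order zero and one agree, because $\int|{\rm Tr}W|^2dW=1$. Hence
$$
z_p/z_p^\infty=1+O\big((R^2/d)^{2T_p}\big),
$$
and the sum of these corrections over $p$ converges. Thus $Z$ is bounded and holomorphic in this domain, and (12) gives $|Z_\kappa|\le Ce^{-m/C}$.

### D. Low and high modes

The true matrices $W_p$ are not independent, because orbits share bonds. The next lemma, proved in Appendix A, controls this dependence up to polynomially long times.

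Let $X_m[a]$ and $X'_m[a']$ be the parts of degree $m$ of $\exp\sum_t a_t{\rm Tr}B^t/t$ and $\exp\sum_t a'_t{\rm Tr}B^{-t}/t$. Let $Y_m=\langle X_mX'_m\rangle_W$, and let $Y_m^0$ be the same average with independent Haar $W_p$.

**Lemma 2.** *For each integer $q\geq1$ there are $C$ and $c_0>0$ such that, for $|a_t|,|a'_t|\le q$ and $1\le m\le N^{c_0}$,*
$$
|Y_m|\le Cm^C,\qquad|Y_m-Y_m^0|\le Cm^CN^{-1/2}.
$$

We split (10) at $m=M$, where
$$
J=\lceil\ln^2N\rceil,\qquad M=J^2/\gamma^2 .
$$
For large $N$ we have $M\le N^{3c}$. We take $c$ small enough for Lemma 2 to apply with $q=4k$ up to degree $2M$. The following lemma is proved in Appendix B.

**Lemma 3.** *The average over $W$ of the terms of (10) with $m>M$ has $L^1$ norm $O(N^{-\infty})$.*

It remains to treat $m\le M$. For $|a_t|,|a'_t|\le2k$, the part of $\exp(-\sum_t a_ta'_t/t)$ of degree $j$ in each source has modulus at most $(j+1)^{4k^2}$. Lemmas 1 and 2 therefore give
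$$
|\langle\chi_\kappa(B)\rangle_W-Z_\kappa|\le Cm^CN^{-1/2}.
$$
By (11), replacing $\epsilon_\kappa$ by $m$ changes a coefficient by at most $Cm^C/N$. The term $\kappa=0$ is exact. Summing with (6), the total error is at most $CM^CN^{k-5/2}$, which is below $CN^{k-9/4}$ for small $c$. Finally, the terms of (9) with $m>M$ are $O(N^{-\infty})$, since $M\ge J^2$. This proves the theorem. ∎

## IV. Applications

### A. Random matrix theory

Equations (6) and (9) give
$$
\rho_k=\rho_k^0+O(N^{k-2})+E_2 .
$$
All correlation functions thus approach those of the CUE, with relative error $O(N^{-2})$, and (9) supplies that error explicitly. The term $\kappa=0$ corresponds to the zero mode of the σ-model.

### B. The two-point function

For $k=2$, a nonzero admissible label is a pair of hooks $\alpha=(i|j)$ and $\alpha'=(i'|j')$, with $m=i+j+1=i'+j'+1$. The particles sit at $N+i$ and $-1-i'$, and the holes at $N-1-j$ and $j'$. The sum (5) has a single term, with sign $(-1)^{j+j'}$, and equals
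$$
4\pi^2\rho_2^\kappa=2(-1)^{j+j'}\big[\cos m\omega-\cos(N+i-j')\omega\big]. \tag{14}
$$
The first cosine produces the smooth correction and the second the oscillating one. We may sum over all pairs of hooks of equal size, since those that do not fit into $N$ rows have $m>N/2$ and are exponentially small.

Put $a_t=u^t-x^t$ and $a'_t=u'^t-x'^t$. Then $s_{(i|j)}[a]=(u-x)u^i(-x)^j$, and $s_\alpha[a]=0$ for every other nonempty $\alpha$ [18]. Consequently
$$
\sum_{\kappa\ne0}(-1)^{j+j'}Z_\kappa\,u^ix^ju'^{i'}x'^{j'}=\frac{Z-1}{(u-x)(u'-x')}. \tag{15}
$$

**The smooth term.** Let $u\to x$ and $u'\to x'$ in (15). The left side becomes a series in $(xx')^{m-1}$. By (8) and the identity $\int|{\rm Tr}W^r|^2dW=\min(r,\mu)$, the right side becomes $\sum_t[K_\mu(t)-t](xx')^{t-1}$. This gives the second term of (2).

**The oscillating term.** Exchanging the two hooks conjugates $Z_\kappa$ and leaves $i-j'=i'-j$ unchanged. Hence the second cosine in (14) sums to $-2\,{\rm Re}$ of $e^{iN\omega}$ times (15), evaluated at
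$$
u=e^{i\omega},\qquad x=u'=1,\qquad x'=e^{-i\omega}. \tag{16}
$$
At this point $(u-x)(u'-x')=-4\sin^2(\omega/2)$ and $a_ta'_t=-|1-e^{i\omega t}|^2$. The exponential in (13) is then $D(\omega)$.

To evaluate $z_p$, write $\xi=e^{i\omega T_p}$ and $\lambda=\lambda_p$. Expand both exponentials in (8) by the Cauchy identity and use orthogonality of the characters of $U(\mu)$. Besides the empty diagram, only hooks with at most $\mu$ rows survive:
$$
z_p=1-\lambda|1-\xi|^2\sum_{i\ge0}\sum_{j=0}^{\mu-1}(\lambda\xi)^i(\lambda\bar\xi)^j
=\frac{(1-\lambda)^2+\lambda^{\mu+1}\bar\xi^{\mu}|1-\xi|^2}{|1-\lambda\xi|^2}.
$$
Since $z_p^\infty=(1-\lambda)^2/|1-\lambda\xi|^2$, the product in (13) is ${\cal A}_\mu(\omega)$.

Adding the CUE term $4\pi^2\rho_2^0=N^2-\sin^2(N\omega/2)/\sin^2(\omega/2)$ proves (2). The error is $O(\gamma+N^{-1/4})$ uniformly in $\omega$, apart from a remainder of integral $O(N^{-\infty})$.

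At $\omega=2\pi s/N$ with $s$ fixed, (14) shows that the correction to the CUE value of $4\pi^2\rho_2$ tends to $4\sigma_\mu\sin^2\pi s$, where
$$
\sigma_\mu=\sum_t[K_\mu(t)-t]=\sum_tt({\rm Tr}P^t-1)-\sum_p\frac{T_p^2\lambda_p^{\mu+1}}{(1-\lambda_p)^2}. \tag{17}
$$
This has the form found by Kravtsov and Mirlin [20], but the coefficient contains a term missing from (1). As a check, (3) gives $D{\cal A}_\mu=1-\sigma_\mu\omega^2+O(\omega^3)$. The explicit terms of (2) therefore vanish at $\omega=0$, as level repulsion requires.

### C. The role of repetitions

For $\mu=1$, Eq. (3) reads
$$
{\cal A}_1(\omega)=\prod_p\left[1-\frac{(1-e^{-i\omega T_p})^2}{(\lambda_p^{-1}-1)^2}\right]. \tag{18}
$$
This is the Bogomolny–Keating product for orbits whose $r$-th repetition has amplitude $A_p^r$. The same product is conjectured for the Riemann zeros, with $\lambda_p^{-1}$ running over the primes [5,21].

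For large $\mu$, both ${\cal A}_\mu-1$ and $\sum_t|K_\mu(t)-t\,{\rm Tr}P^t|$ are $O(d^{-\mu})$, and (2) tends to (1).

Equation (13) locates the difference. The σ-model keeps only the exponential, which amounts to replacing the traces ${\rm Tr}W_p^r$ by independent Gaussian variables of variance $r$. That replacement is correct in the limit of many internal states. For a scalar particle the traces are powers of a single phase and have modulus one.

The Bernoulli map makes the effect explicit. There ${\rm Tr}P^t=1$ and $D=1$, so (1) predicts no deviation from the CUE form factor $K(t)=\langle|{\rm Tr}U^t|^2\rangle=\min(t,N)$. Take $\mu=1$ and $w=e^{-i\omega}$. The function
$$
\frac{{\cal A}_1-1}{4\sin^2(\omega/2)}=\frac{(1-{\cal A}_1)\,w}{(1-w)^2}
$$
contains only positive powers of $w$. Fourier transformation of (2) then gives, as $\gamma\to0$,
$$
K(2)=2-\frac1d+o(1),\qquad 
K(N-1)=N-\prod_p\Big[1-\frac1{(d^{T_p}-1)^2}\Big]+o(1), \tag{19}
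$$
and $K(t)=N+o(1)$ for $t\ge N$.

For the doubling map the product vanishes, so $K(N-1)=N+o(1)$, whereas (1) gives $N-1$. All Bernoulli maps share the determinant $\det(1-zP)=1-z$, yet (19) depends on $d$. Even for scalar particles, the spectrum of $P$ does not fix the level correlations.

## V. Smooth Maps

The expansion (10) also applies to a single deterministic map, with energy averaging replaced by an average over $N=1/2\pi\hbar$. Let $B_N$, for even $N$, quantize an area-preserving Anosov map of the torus. Suppose that its primitive orbits have actions $S_p$ and expanding eigenvalues $\Lambda_p>1$. We assume the following.

1. For each fixed $t$, as $N\to\infty$,
$$
{\rm Tr}B_N^t=\sum_{rT_p=t}\frac{T_p\,e^{2\pi iNrS_p}}{\Lambda_p^{r/2}(1-\Lambda_p^{-r})}+o(1).
$$
2. There is $\eta>0$ such that $|{\rm Tr}B_N^t|\le Ce^{\eta t}$ for all $t$ and $N$.
3. The numbers $1$ and $S_p$ are rationally independent.

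The first assumption is the trace formula. The second has content only for $t\lesssim\ln N$, a range in which Faure [22] established the trace formula for perturbed cat maps. The third excludes degenerate actions.

Fix $\gamma>4\eta$ and choose $\eta<\eta'<\gamma/4$. Applying (12) to $Z^B$ with $R=e^{-\eta'}$ gives $|\chi_\kappa(B_N)|\le Cm^4e^{2\eta'm}$ for $k=2$. By (11), the coefficients in (10) are summable uniformly in $N$, and $\epsilon_\kappa$ may be replaced by $m$ with error $o(1)$.

The argument of Section IV B then shows that $\rho_2^B$ has the form (2), uniformly in $\omega$. The coefficient $K_\mu(t)-t$ is replaced by $e^{-\gamma t}(|{\rm Tr}B_N^t|^2-t)$. The product $D{\cal A}_\mu$ is replaced by a function $Z_N(\omega)$, the rotation average of $Z^B$ at the sources (16) multiplied by $e^{-\gamma t/2}$.

Each $\chi_\kappa$ is a polynomial in finitely many traces. By assumptions 1 and 3 and Weyl's equidistribution theorem, its average over $N$ is an average over independent uniform phases $\varphi_p$. Uniform summability allows this average to be taken term by term.

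With $\xi=e^{i\omega T_p}$, $y=1/\Lambda_p$ and $w=(ye^{-\gamma T_p})^{1/2}e^{i\varphi_p}$, the orbit $p$ contributes
$$
\frac{(w;y)_\infty}{(\xi w;y)_\infty}\,\frac{(\bar\xi\bar w;y)_\infty}{(\bar w;y)_\infty},\qquad (x;y)_n=\prod_{j=0}^{n-1}(1-xy^j).
$$
Expand both ratios by the $q$-binomial theorem and integrate over $\varphi_p$. The average of $Z_N$ over $N$ becomes
$$
\overline{Z_N(\omega)}=\frac{|1-e^{i\omega-\gamma}|^2}{(1-e^{-\gamma})^2}\prod_p\sum_{n\ge0}\left[\frac{(e^{-i\omega T_p};\Lambda_p^{-1})_n}{(\Lambda_p^{-1};\Lambda_p^{-1})_n}\right]^2\left(\frac{e^{(i\omega-\gamma)T_p}}{\Lambda_p}\right)^n. \tag{20}
$$
The product converges because $\sum_{T_p=t}T_p/\Lambda_p$ is bounded for an area-preserving Anosov map.

Equation (20) is the hypergeometric product of Ref. [5], with each orbit damped by the impurities. The σ-model formula has the Gaussian factor of each orbit in its place. Unlike the theorem, this result requires $\gamma$ to stay above a threshold.

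## VI. Discussion

For the maps of Section II, the non-universal level correlations are given at every order $k$ by the Euler product (8). This confirms the conclusion of Ref. [2] that a classical gap goes with random matrix statistics, with corrections of relative order $g^{-2}$. It corrects the further conclusion that these corrections depend only on the Perron–Frobenius operator.

The disagreement with Ref. [5] is not a higher-order effect. It has the same order as the correction itself, it affects the oscillating term, and it persists as the regulator vanishes. The two formulas are the endpoints of the family (2).

Our results have three limitations. First, they concern the unitary class, while the explicit formula in Ref. [2] is written for the orthogonal class. Second, the regulator vanishes as $N^{-c}$ with an unoptimized $c$, and we prove nothing at $\gamma=0$. Third, for smooth maps the result rests on the assumptions of Section V, and we have not removed the threshold on $\gamma$.

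## Appendix A: Orbits That Share Bonds

We prove Lemma 2. Related counts of orbits on de Bruijn graphs appear in Ref. [23]. The estimate needed here allows arbitrary multiplicities and is uniform up to polynomial lengths.

### 1. Reduction to connected flows

Let $Q=q\mu$. By (4),
$$
\exp\sum_t\frac{a_t{\rm Tr}B^t}{t}=\prod_p\sum_{j\ge0}A_p^j\,H_{p,j}(W_p),\qquad|H_{p,j}|\le\binom{j+Q-1}{j},
$$
and $H_{p,j}(e^{i\varphi}W)=e^{ij\varphi}H_{p,j}(W)$. Thus $X_m$ is a sum over *pseudo-orbits* $\mathbf j=(j_p)$ of length $\sum_pj_pT_p=m$. Each term has modulus at most $d^{-m/2}G(\mathbf j)$, where
$$
G(\mathbf j)=\prod_p\binom{j_p+Q-1}{j_p}.
$$
The same holds for $X'_m$.

The *flow* $f$ of a pseudo-orbit records how often it traverses each bond, and $|f|$ denotes its length. Phase invariance shows that only pairs of pseudo-orbits with equal flows contribute to $Y_m$ or to $Y_m^0$.

Call a flow *simple* if every node has at most one occupied outgoing bond, and *tangled* otherwise. A simple flow comes from exactly one pseudo-orbit, whose primitive orbits are disjoint self-avoiding cycles. Their matrices $W_p$ are independent and Haar distributed. So simple flows contribute equally to $Y_m$ and $Y_m^0$.

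Let $G(f)$ be the sum of $G(\mathbf j)$ over pseudo-orbits with flow $f$. The contribution of $f$ to either average is at most $d^{-|f|}G(f)^2$, and this weight is multiplicative over the connected components of the support. Let $\cal S$ and $\cal T$ be the total weights of connected simple and connected tangled flows with $1\le|f|\le m$. Then
$$
|Y_m|\le e^{{\cal S}+{\cal T}},\qquad|Y_m-Y_m^0|\le2{\cal T}e^{{\cal S}+{\cal T}}. \tag{A1}
$$
A connected simple flow is a multiple of one cycle, so
$$
{\cal S}\le\sum_{T\le m}\frac{vd^T}{T}\sum_{j\ge1}d^{-jT}\binom{j+Q-1}{j}^2\le C(1+\ln m). \tag{A2}
$$

### 2. Counting tangled walks

By Euler's theorem, a connected flow of length $n$ is the flow of a closed walk $(e_i)_{i\in\mathbb Z/n}$ in $\Gamma$. The node at position $i$ is $y_i=(e_i\dots e_{i+\ell-1})$. If $n\le\ell$, then $y_i$ determines the next edge $e_{i+\ell}=e_{i+\ell-n}$, and the flow is simple. A tangled flow therefore has $n>\ell$.

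Call $i$ *repeated* if $y_i=y_{i'}$ for some $i'\ne i$. For each tangled walk, fix a maximal set $I$ of repeated positions whose windows $\{i,\dots,i+\ell-1\}$ are disjoint. Put $h=|I|\ge1$. Every repeated position lies at distance less than $\ell$ from $I$.

The set $I$ and a partner $i'$ for each $i\in I$ can be chosen in at most $n^{2h}$ ways. The equations $y_i=y_{i'}$ tie each of the $h\ell$ window positions to a position other than itself. They therefore divide $\mathbb Z/n$ into at most $n-h\ell/2$ classes, on each of which the edge is constant. A walk is determined by its initial vertex and one of $d$ outgoing labels per class. The number of tangled walks with given $n$ and $h$ is thus at most
$$
v\,n^{2h}\,d^{\,n-h\ell/2}. \tag{A3}
$$

### 3. Counting pseudo-orbits with a given flow

We claim that the flow of such a walk satisfies
$$
G(f)\le n^{Ch}. \tag{A4}
$$
Mark the positions at distance less than $\ell$ from $I$. They are covered by $h$ arcs of length less than $2\ell$. The unmarked positions form at most $h$ *runs*, whose nodes are visited exactly once. Any pseudo-orbit with flow $f$ traverses each run once and in one piece. It makes at most $2h\ell$ other visits to nodes. We divide its orbits into two groups.

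**Orbits that contain a run or have period greater than $\ell/4$.** Removing the runs from the orbits that contain them leaves at most $h$ connecting paths. The other orbits in this group number at most $8h$, counted with multiplicity, and we regard them as closed paths. Altogether there are at most $9h$ paths, with at most $3h\ell$ bonds.

Since a node records $\ell$ consecutive edges, a path with $j$ bonds is determined by $j$ and by its nodes after $0,\ell,2\ell,\dots$ and $j$ steps. These are at most $j/\ell+2$ nodes. All the paths are therefore specified by at most $9h$ lengths and $21h$ nodes, each with at most $n$ possible values. There are at most $n^{Ch}$ choices, and they determine the orbits of this group. These orbits contribute at most $Q^{9h}$ to $G(\mathbf j)$.

**The remaining orbits.** They have periods at most $\ell/4$, and their nodes occur only at marked positions. The theorem of Fine and Wilf [24] states that a word with periods $T$ and $T'$ and length at least $T+T'$ has period $\gcd(T,T')$.

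Suppose that $y_i$ and $y_{i'}$ lie on two such orbits and that $i$ and $i'$ are at distance at most $\ell/2$. The two nodes overlap in a word of length at least $\ell/2$ that has both periods. Since the orbits are primitive, they coincide.

This has two consequences. Distinct orbits of this group share no node, so the remaining flow determines their multiplicities. Also, each arc meets at most four of them, so they contribute at most $(n+1)^{4hQ}$ to $G(\mathbf j)$. This proves (A4).

Combining (A3) and (A4), and using $d^\ell=N/(\mu vd)$, we find
$$
{\cal T}\le v\sum_{n\le m}\sum_{h\ge1}\big(n^Cd^{-\ell/2}\big)^h\le Cm^CN^{-1/2}
$$
for $m\le N^{c_0}$ with $c_0$ small. Together with (A1) and (A2), this proves Lemma 2. ∎

## Appendix B: Suppression of the High Modes

We prove Lemma 3. Apply Lemma 2 in degree $Jt$, with $a_t=a'_t=1$ and all other sources zero. For $t\le J/\gamma$ we have $Jt\le M$, and
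$$
\langle|{\rm Tr}B^t|^{2J}\rangle=(J!)^2t^{2J}\,Y_{Jt}\le CM^C(Jt)^{2J}.
$$
Let $\cal G$ be the event that $|{\rm Tr}B^t|\le3Jt$ for all $t\le J/\gamma$. By Markov's inequality, its complement has probability at most $CM^C9^{-J}=O(N^{-\infty})$.

**On $\cal G$.** Take $R=e^{-\gamma/8}$ and use $|{\rm Tr}B^t|\le N$ for $t>J/\gamma$. This gives
$$
\sum_tR^t\,\frac{|{\rm Tr}B^t|}{t}\le\frac{CJ}{\gamma},\qquad\sum_t\frac{R^{2t}}t\le\frac4\gamma .
$$
Applying (12) to $Z^B$ and using (11), we obtain
$$
e^{-\gamma\epsilon_\kappa}|\chi_\kappa(B)|\le Cm^{2k}\exp\Big(\frac{CJ}\gamma-\frac{\gamma m}4\Big).
$$
For $m>M$ and large $N$, the exponent is below $-\gamma m/8$. Since $\gamma M\ge J^2$, the part of (10) with $m>M$ is uniformly $O(N^{-\infty})$ on $\cal G$.

**Off $\cal G$.** The full sum (10) is nonnegative and has integral at most $N^k$. The $L^1$ norm of its part with $m>M$ is therefore at most
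$$
CN^k\Big(1+\sum_{m\le M}|\chi_\kappa(B)|\Big).
$$
By the Cauchy–Schwarz inequality, it suffices to show that $\langle|\chi_\kappa(B)|^2\rangle\le CM^C$ for admissible $\kappa$ with $m\le M$.

By Lemma 1 and (7), this follows from a bound $\langle|X_i[a]|^4\rangle\le CM^C$ for $i\le M$ and $|a_t|\le2k$, because $X'_i[a']$ is the complex conjugate of $X_i[\overline{a'}]$. Now $X_i[a]^2$ is the coefficient of $\zeta^i$ in $X_{2i}[\tilde a]$, where $\tilde a_t=a_t(1+\zeta^t)$. Hence
$$
\langle|X_i[a]|^4\rangle\le\max_{|\zeta|=1}\langle|X_{2i}[\tilde a]|^2\rangle\le CM^C,
$$
by Lemma 2 with $q=4k$. ∎
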